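\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}\newcommand{\LL}{\mathcal L}
\newcommand{\bpi}{\boldsymbol\pi}\newcommand{\tD}{\widetilde\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A phase transition for hard spheres\\ on fine grids in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether hard spheres order at high density is one of the oldest questions in statistical mechanics. Proofs exist for centers confined to a lattice, but they need a bipartite exclusion graph or a description of the densest packings. Neither is available for large spheres in high dimensions. We prove that, for every $\eps>0$ and all large $d$, spheres of unit diameter have a phase transition on a cubic grid that comes within distance $\eps$ of every point of $\mathbb R^d$. At an explicit activity the spheres spontaneously prefer one of two sublattices. We also compute the limiting pressure at every activity. It leaves the Erd\H os--R\'enyi mean-field formula exactly at this threshold, although the clustering coefficient is exponentially small.
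\end{abstract}

\section{Introduction}

Hard spheres model matter that orders for purely geometric reasons, as well as blocking in wireless networks and Rydberg gases. In random sequential adsorption (\textsc{rsa}), spheres arrive at random positions and are rejected if they overlap an earlier sphere. If accepted spheres also leave at a constant rate, the process becomes reversible, and its stationary law is the hard-sphere gas. This gas is believed to have a phase transition~\cite{AW}, in the sense that the infinite-volume Gibbs measure is unique at low activity but not at all activities. A transition was recently established in the hyperbolic plane~\cite{BMP}. In $\mathbb R^d$ the problem is open for every $d\ge2$.

Dhara, van Leeuwaarden and Mukherjee~\cite{DLM} proposed to study \textsc{rsa} by replacing the overlap graph with a solvable random graph of the same degree and clustering. In high dimensions the clustering vanishes, and their model reduces to the Erd\H os--R\'enyi graph. The same mean-field picture underlies the physics of the high-dimensional gas~\cite{FP,PZ}. In the continuum, uniqueness is now known up to exponentially large activity per exclusion volume~\cite{G}.

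Rigorous transitions are known on lattices, by two routes. The first treats nearest-neighbor exclusion on $\Z^d$ and relies on the graph being bipartite~\cite{D,GK,PS,HP}; see also the recent preprint~\cite{New}. The second applies Pirogov--Sinai theory near close packing and starts from a classification of the densest configurations~\cite{JL,HJ}. In this way Mazel, Stuhl and Suhov treated all non-sliding diameters on $\Z^2$ and certain diameters on $\Z^3$~\cite{MSS2,MSS3}. For large spheres in high dimensions the exclusion graph is far from bipartite, and not even the exponential rate of the optimal density is known. We know of no earlier proof of a transition in this regime.

In this paper we prove such a transition without any information about dense packings. It is caused by the identity $|z|^2\equiv z_1+\dots+z_d \pmod 2$, which gives two spheres of equal parity a slightly smaller chance to overlap. The gain from even squared distances is familiar from packing bounds~\cite{V}. Here it produces an instability of the kind that Frisch and Percus~\cite{FP} studied formally in the continuum, and we show that this instability leads to long-range order at finite $d$.

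Section~\ref{sec:model} introduces the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:p1}--\ref{sec:kernel} contain the proofs, and Section~\ref{sec:disc} discusses what remains open.

\section{Hard spheres on a grid}\label{sec:model}

Fix $A\in(0,\infty)$ and integers $m=m(d)$, all of the same parity, with $m/d\to A$. Put
\[
B=\{z\in\Z^d:|z|^2<m\},\qquad V=|B|,\qquad K=1_B/V,\qquad \chi(z)=(-1)^{z_1+\dots+z_d}.
\]
A \emph{packing} is a set $\eta\subset\Z^d$ whose points are at least $\sqrt m$ apart. At activity $\lambda$, a finite packing has weight $(\lambda/V)^{|\eta|}$. A \emph{Gibbs measure} is a law on packings whose conditional distributions in finite sets are proportional to these weights. It is unique for $\lambda<e$~\cite{W}. Sites with $\chi=1$ are called even.

Let $K^j$ denote convolution powers and $\hat K(q)=\sum_zK(z)e^{iq\cdot z}$. Let $\bpi=(\pi,\dots,\pi)$, and let $|q|$ be the Euclidean distance from $q$ to $2\pi\Z^d$. Two numbers describe the exclusion graph:
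\[
\delta=V\max_xK^3(x),\qquad \beta_d=-\sum_zK(z)\chi(z).
\]
The first dominates the clustering coefficient $VK^3(0)$. The second is the excess of odd over even sites in $B$, as a fraction of $V$. Define $w\in(0,1)$ and $\beta$ by
\begin{equation}\label{beta}
\sum_{k\in\Z}k^2w^{k^2}=A\sum_{k\in\Z}w^{k^2},\qquad \beta=\frac{1-w}{1+w}.
\end{equation}
For large $A$ one has $\beta\sim1/(4A)$. The following is proved in Section~\ref{sec:kernel}.

\begin{proposition}[Clustering and spectrum]\label{kernel}
There are $c,C>0$ such that $e^{-Cd}\le1/V\le\delta\le e^{-cd}$ for large $d$. For odd $m$, $\hat K\ge-o(1)$ uniformly. For even $m$,
\[
\beta_d\to\beta,\qquad D_d:=-\frac1{2\beta_d}\sum_zK(z)\chi(z)z_1^2\to \frac A2,
\]
and there are symmetric probability kernels $\gamma$ and $\Gamma$, with $\hat\gamma\ge0$ and $\Gamma$ supported on the odd sites of $[-d,d]^d$, such that
\begin{align}
\hat K&=(1-\beta_d)\hat\gamma+\beta_d\hat\Gamma+O\big(d^{-1/2}(1+\hat\Gamma)+e^{-cd}\big),\label{spec}\\
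1+\hat\Gamma(q+\bpi)&\ge c\min(1,|q|^2)-e^{-cd}.\label{gap}
\end{align}
\end{proposition}

\section{Main results}\label{sec:results}

\subsection{Limiting pressure}
Let $Z_\T$ be the total weight of the packings of the torus $\T=(\Z/N\Z)^d$. The pressure per exclusion volume is $p_d(\lambda)=\lim_{N\to\infty}VN^{-d}\log Z_\T$. For a Gibbs measure $\mu$ that is invariant under even translations, the \emph{imbalance} is $\frac V2\big(\mu(0\in\eta)-\mu(e_1\in\eta)\big)$. Put $\lambda_c=\beta^{-1}e^{1/\beta}$.

\begin{theorem}[Limiting pressure]\label{th1}
For every $\lambda>0$, as $d\to\infty$,
\[
p_d(\lambda)\to r+\tfrac12(r^2-\beta\sigma^2),\qquad\text{where}\quad re^r=\lambda\cosh(\beta\sigma),\quad \sigma=r\tanh(\beta\sigma).
\]
If $m$ is even and $\lambda>\lambda_c$, then $(r,\sigma)$ is the unique solution with $\sigma>0$. Otherwise $\sigma=0$. If $m$ is even and $\lambda\le\lambda_c$, the imbalance tends to zero, uniformly over all Gibbs measures invariant under even translations.
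\end{theorem}

The equations have a simple reading. Suppose that the even and odd sites carry densities $r+\sigma$ and $r-\sigma$ per exclusion volume. An even site then has on average $r-\beta\sigma$ centers in its exclusion ball, and an odd site has $r+\beta\sigma$. If these counts are Poisson, balancing adsorption against desorption gives $r\pm\sigma=\lambda e^{-r\pm\beta\sigma}$. The solution with $\sigma=0$ is the Erd\H os--R\'enyi one, and it loses stability at $r=1/\beta$.

\subsection{Symmetry breaking at finite dimension}
A singularity of the limit does not by itself imply a transition at any finite $d$. The next theorem, our main result, provides one. Put $\lambda_c(d)=\beta_d^{-1}e^{1/\beta_d}$, so that $\lambda_c(d)\to\lambda_c$ for even $m$.

\begin{theorem}[Phase transition]\label{th2}
Let $m$ be even. There are $c_0,C_0>0$, depending only on $A$, such that the following holds for all large $d$. Whenever
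\[
e^{-c_0d}\le\lambda-\lambda_c(d)\le d^{-C_0},
\]
there is a Gibbs measure on $\Z^d$ that is invariant under even translations and has nonzero imbalance. This measure and its translate by $e_1$ are distinct Gibbs measures.
\end{theorem}

Rescale the spheres to unit diameter. The grid $m^{-1/2}\Z^d$ has covering radius $\frac12\sqrt{d/m}$, and $A$ is arbitrary. This gives:

\begin{corollary}
For every $\eps>0$ and all sufficiently large $d$, there is a cubic grid in $\mathbb R^d$ with covering radius less than $\eps$ on which hard spheres of unit diameter have a phase transition.
\end{corollary}

\section{Proof of Theorem~\ref{th1}}\label{sec:p1}

We compute partition functions up to an exponentially small error per unit volume, by comparison with an \textsc{rsa} process. The upper bound combines a low-complexity covering, in the spirit of~\cite{CD}, with gradual exposure of the configuration, as in~\cite{CP,HP}.

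\medskip\noindent\textbf{Notation.}
We work on $\T$ with $N$ large and even. The dimension is large, and $c,C$ are positive constants that depend only on $A$ and on bounds for $\lambda$. Kernels act by convolution. We write $\int g=V^{-1}\sum_xg(x)$ and $\|g\|^2=\int g^2$. A set of particles $\eta$ is identified with the function $V1_\eta$, so that $K\eta(x)=|\eta\cap(x+B)|$. The indicator of the available sites is $I_\eta=1\{K\eta=0\}$. For $W\subset\T$, let $Z_W$ and $\PP_W$ be the partition function and Gibbs law of packings contained in $W$. Put $M=e^2\lambda+1$ and $\eps=\delta^{1/4}$. A \emph{profile} on $W$ is a function $\rho:\T\to[0,M]$ vanishing off $W$. Its free energy is
\[
\F(\rho)=\int H(\rho)+\frac12\int\rho K\rho,\qquad H(x)=x\log(x/\lambda)-x .
\]
For $X\subset W$ and $\psi=1_X(\lambda e^{-K\rho}-\rho)$ we have
\begin{equation}\label{relax}
\F\big(\rho+\psi/(2M)\big)\le\F(\rho)-\|\psi\|^2/(8M^2).
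\end{equation}
Indeed, $x\mapsto H(x)+xK\rho$ is $M^{-1}$-strongly convex on $[0,M]$ with minimizer $\lambda e^{-K\rho}$, and $\int\psi K\psi\le\|\psi\|^2$.

\subsection{The adsorption algorithm}
Given a profile $\rho$, let attempts arrive at $x$ at rate $b_t(x)/V$ for $t\in[0,1]$, where $b_t=\rho e^{tK\rho}$. Accept an attempt if its site is available. The output is a packing $\eta$ with a time attached to each particle. For any such timed packing, let $\eta_t$ consist of the particles with time at most $t$, and put
\[
\mathcal H=\sum_{(x,t)}\log\frac{\lambda}{b_t(x)}+\int_0^1\!\!\int b_tI_{\eta_t}\,dt,
\]
where the sum runs over the particles and their times. The output has density $(\lambda/V)^{|\eta|}e^{-\mathcal H}$ with respect to counting measure on packings and Lebesgue measure on times. Jensen's inequality therefore gives, for every event $E$,
\begin{equation}\label{jensen}
\log Z_W\ge\E_{\textsc{rsa}}\mathcal H,\qquad \log\big(Z_W\PP_W(E)\big)\le\E_W[\mathcal H\mid E].
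\end{equation}
In the second expectation the times are independent and uniform.

\begin{lemma}[Lower bound]\label{lower}
Every profile $\rho$ on $W$ satisfies $\log Z_W\ge-\F(\rho)-C\delta|W|/V$.
\end{lemma}
\begin{proof}
The variable $I_{\eta_t}(x)$ is determined by the \emph{history} of $x$. This is the set of attempts reached from $x$ by chains with steps in $B$ and decreasing times. The expected number of attempts of the history at a site $z$ is at most $\sum_{i\ge1}C^iK^i(x-z)/i!$. The probability that $z$ is inspected while exploring the history is at most $\sum_{j\ge0}C^jVK^{j+1}(x-z)/j!$. The histories of $x$ and $y$ can be coupled with two independent histories, unless an attempt of one of these lies at a site inspected by the other. Hence
\[
|\mathrm{Cov}(I_{\eta_t}(x),I_{\eta_t}(y))|\le\sum_{k\ge2}\frac{C^k}{k!}VK^k(x-y).
\]
The average of this bound with weights $K(x-y)$ is at most $C\delta$. So $\varphi_t=\E I_{\eta_t}$ satisfies
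\[
\partial_t\varphi_t(x)=-\sum_yK(x-y)b_t(y)\E[I_{\eta_t}(x)I_{\eta_t}(y)]=-\varphi_t(x)K(b_t\varphi_t)(x)+O(\delta).
\]
The function $e^{-tK\rho}$ solves this equation without error, so Gr\"onwall's inequality gives $|\varphi_t-e^{-tK\rho}|\le C\delta$. Thus
\[
\E_{\textsc{rsa}}\mathcal H=\int_0^1\!\!\int b_t\varphi_t\big(1+\log(\lambda/b_t)\big)dt=-\F(\rho)+O(\delta|W|/V).\qedhere
\]
\end{proof}

\subsection{Profiles of typical packings}

\begin{lemma}[Upper bound]\label{upper}
Let $n\ge\max(|W|/V,1/\delta)$ and $\PP_W(E)\ge e^{-\eps n}$. There are $\eta\in E$ and a profile $\rho$ on $W$ with $\log Z_W\le-\F(\rho)+e^{-cd}n$ and
\begin{equation}\label{selfc}
\int_W\Big(|\rho-\lambda e^{-K\rho}|+|K(\lambda1_WI_\eta-\rho)|\Big)\le e^{-cd}n .
\end{equation}
\end{lemma}
\begin{proof}
The law $\PP_W$ is dominated by independent occupations with probability $\lambda/V$. At the cost of half the probability of $E$, we may therefore assume $|\eta|\le Cn$ on $E$.

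Let $g:W\to[0,V]$ have $\int g\le Cn$. Form a set $X$ by including each $x$ independently with probability $\eps^2g(x)/V$. Since $VK^4(0)\le\eps^4$,
\[
\E|X|\le C\eps^2n,\qquad \E\|K^2(g-X/\eps^2)\|^2\le C\eps^2n .
\]
Some $X$ satisfies both bounds with larger constants. There are at most $e^{\eps n}$ subsets of $W$ of that size, because $\log(V/\eps)\le Cd$. Apply this to $g=\eta$ and to $g=1_WI_\eta$. We obtain $E'\subset E$ with $\PP_W(E')\ge e^{-4\eps n}$, over which $K^2\eta$ and $K^2(1_WI_\eta)$ each vary by at most $C\eps\sqrt n$ in norm.

From now on, $\eta$ has law $\PP_W(\cdot\mid E')$ and carries uniform times. Put $\bar\rho=\E\eta$ and $\rho=\min(\bar\rho,M)$. Given the past up to time $t$, a particle appears at $x$ at rate $\rho_t(x)/V$, where
\[
\rho_t=(1-t)^{-1}\E[\eta-\eta_t\mid\text{past}],\qquad \E\rho_t=\bar\rho .
\]
The corresponding function $\rho'_t$ for the unconditioned law is at most $\lambda$. The relative entropy of the two laws is at most $4\eps n$, and it equals $\E\int_0^1\!\int(\rho_t\log(\rho_t/\rho_t')-\rho_t+\rho_t')\,dt$. The integrand is nonnegative, and it is at least $\rho_t$ where $\rho_t>M$. Consequently
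\begin{equation}\label{trunc}
\int(\bar\rho-M)_+\le\E\int_0^1\!\!\int(\rho_t-M)_+\,dt\le4\eps n .
\end{equation}
The set $\eta-\eta_t$ is an independent thinning of $\eta$. The variance computation above, the definition of $E'$ and conditional Jensen give $\E\|K^2(\rho_t-\bar\rho)\|\le C\eps\sqrt{n/(1-t)}$.

The function $\psi_t=\min(\rho_t,M)-\rho$ is bounded by $M$ and supported in $W$. Writing $\|K\psi_t\|^2=\int\psi_tK^2\psi_t$ and using \eqref{trunc}, we find $\E\int_0^1\|K\psi_t\|^2dt\le C\eps n$. Hence $\E\int_0^1\!\int_W|K(\rho_t-\rho)|\,dt\le C\sqrt\eps\,n$. Since $\varphi_t=\E I_{\eta_t}$ satisfies $\partial_t\varphi_t=-\E[I_{\eta_t}K\rho_t]$, it follows that
\begin{equation}\label{avail}
\int_W\sup_t|\varphi_t-e^{-tK\rho}|\le C\sqrt\eps\,n .
\end{equation}
Now use \eqref{jensen} with this $\rho$. As $\log(\lambda/\rho)<0$ wherever $\bar\rho>\rho$,
\[
\log Z_W-4\eps n\le\int\bar\rho\Big(\log\frac\lambda\rho-\frac12K\rho\Big)+\int_0^1\!\!\int b_t\varphi_t\,dt\le-\F(\rho)+C\sqrt\eps\,n .
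\]
This is the first assertion. With Lemma~\ref{lower} and \eqref{relax} it gives $\|\rho-1_W\lambda e^{-K\rho}\|^2\le C\sqrt\eps\,n$.

Finally, fix $\eta\in E'$ and let $\psi=1_W(I_\eta-\varphi_1)$. Then $\|K\psi\|^2\le\|\psi\|\,\|K^2\psi\|\le C\eps n$. Together with \eqref{avail}, these two bounds prove \eqref{selfc}.
\end{proof}

\subsection{Minimizing the free energy}
Take $W=\T$ and $n=N^d/V$. By the two lemmas, $\log Z_\T=-\min\F+O(e^{-cd}n)$. Let $(r,\sigma)$ be as in the theorem; its existence is checked below. The profile $r+\sigma\chi$ has free energy $-n(r+\frac12(r^2-\beta\sigma^2)+o(1))$, so only a lower bound on $\F$ is needed. For odd $m$ it follows from $\int\rho K\rho\ge2r\int\rho-r^2n-o(n)$ and $H(x)+rx\ge-r$.

For even $m$, use \eqref{spec} and $\int\rho\gamma\rho\ge2r\int\rho-r^2n$ to get
\begin{equation}\label{pairb}
\F(\rho)\ge\frac1{2V}\sum_{x,y}\Gamma(x-y)G(\rho(x),\rho(y))-\frac{1-\beta}2r^2n-o(n),
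\end{equation}
where $G(x,y)=H(x)+H(y)+(1-\beta)r(x+y)+\beta xy$. Equality holds up to $o(n)$ for $r+\sigma\chi$. It remains to see that $(r+\sigma,r-\sigma)$ minimizes $G$.

Put $\lambda'=\lambda e^{-(1-\beta)r}$. The critical points of $G$ solve $x=\lambda'e^{-\beta y}$, $y=\lambda'e^{-\beta x}$. If $z=\beta(x-y)/2>0$, these equations read
\[
\beta(x+y)/2=z\coth z,\qquad \log(\beta\lambda')=z\coth z+\log(z/\sinh z).
\]
The last expression increases from $1$ to $\infty$, since its derivative is $1/z-z/\sinh^2z>0$. So for $\beta\lambda'\le e$ the only critical point is symmetric. For $\beta\lambda'>e$ the symmetric one is a saddle, and there is exactly one asymmetric pair.

Imposing $r=(x+y)/2$ makes $\lambda=\lambda'e^{(1-\beta)r}$ a strictly increasing function of $z$, running from $\lambda_c$ to $\infty$. This gives the existence and uniqueness of the solution with $\sigma>0$ for $\lambda>\lambda_c$. For $\lambda\le\lambda_c$ and $\sigma=0$ we have $\beta\lambda'=\beta re^{\beta r}\le e$. In both cases $(r+\sigma,r-\sigma)$ minimizes $G$, which proves the formula for the pressure.

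For $\lambda\le\lambda_c$ the minimizer of $G$ is unique, so by \eqref{pairb} the profile in Lemma~\ref{upper} satisfies $\int|\rho-r|=o(n)$. By \eqref{selfc}, $\int|K(\lambda I_\eta-r)|=o(n)$ outside an event of probability $e^{-\eps n}$. On a box of side $N-2d$, any Gibbs measure $\mu$ has density at most $\exp(C_dN^{d-1})$ with respect to $\PP_\T$. Letting $N\to\infty$, we get $\mu|K(\lambda I_\eta-r)(x)|=o(1)$ for $x=0,e_1$, whenever $\mu$ is invariant under even translations. The Gibbs property gives $V\mu(x\in\eta)=\lambda\mu I_\eta(x)$, and $K\chi=-\beta_d\chi$. Hence the imbalance is $o(1)$.\qed

\section{Proof of Theorem~\ref{th2}}\label{sec:p2}

We use a Peierls argument in which a domain is shifted by $e_1$, as in~\cite{D,GK}, and its boundary is repaired using the mean-field functional, as in~\cite{LMP}. The difficulty is that in high dimensions a neighborhood of a wall can be so much larger than the wall that the errors of Section~\ref{sec:p1} exceed the gain. We avoid this by working just above the threshold. There the sublattice imbalance approximately solves a scalar Allen--Cahn equation, and the maximum principle controls the geometry of walls.

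\medskip\noindent\textbf{Notation.}
Define $\rho_0>1$ and $\kappa>0$ by $\rho_0e^{\rho_0}=\lambda$ and $\rho_0\beta_d=1+\kappa^2$. Then $\kappa^2$ is comparable to $\lambda-\lambda_c(d)$. Put $\theta=\kappa^{1/100}$, and let $\ell$ be an even integer closest to $\theta/\kappa$. We write $x\lesssim y$ or $x=O^*(y)$ when $|x|\le d^Cy$. No constant depends on $c_0$ or $C_0$. We choose these last, so that the errors $e^{-cd}$ below are much smaller than $\kappa^{21}$, and $\theta^{1/2}$ is much smaller than the powers of $1/d$ that occur.

Distances are now in the sup norm. The operators $\nabla$ and $\Delta$ are the lattice gradient and Laplacian, and $\langle\cdot,\cdot\rangle$ is the unnormalized inner product. Partition $\T$ into cubic \emph{cells} of side $L=2d^3$, with $N$ a multiple of $L$.

\subsection{Moves}
To a packing $\eta$ of $\T$ we attach the profile
\[
\rho_\eta=\lambda\exp(-\lambda KI_\eta)\in[\lambda e^{-\lambda},\lambda].
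\]
A \emph{move} is a pair $(U,S)$ of disjoint unions of cells, with $U\neq\emptyset$, such that no cell of $S$ touches a cell outside $U\cup S$. On $U^c$ define $T(x)=x+1_S(x)e_1$. The \emph{gain} of the move for a profile $\rho$ is the maximum of $\F(\rho)-\F(\rho')$ over profiles $\rho'$ with $\rho'=\rho\circ T$ off $U$.

The map $T$ is injective, it preserves overlaps and non-overlaps, and its range contains all sites at distance more than $1$ from $U$. So all terms far from $U$ cancel, and the gain depends only on the values of $\rho$ within distance $2d$ of $U$.

\begin{lemma}[Profitable moves are rare]\label{rare}
For each move, the $\PP_\T$-probability that its gain for $\rho_\eta$ is at least $\kappa^{21}|U|/V$ is at most $2e^{-\eps|U|/V}$.
\end{lemma}
\begin{proof}
Let $E$ be this event, let $\Lambda$ be the $5d$-neighborhood of $U$, and put $n=|\Lambda|/V$. Then $|U|\le|\Lambda|\le(1+10d/L)^d|U|\le2|U|$. Given $\eta_0=\eta\setminus\Lambda$, the rest of $\eta$ has law $\PP_W$, where $W$ is the set of sites of $\Lambda$ not blocked by $\eta_0$. This set contains the $4d$-neighborhood of $U$. Call $\eta_0$ \emph{bad} if $\PP(E\mid\eta_0)\ge e^{-\eps n}$.

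For bad $\eta_0$, Lemma~\ref{upper} provides a packing $\eta\in E$ extending $\eta_0$ and a profile $\rho$ on $W$. By \eqref{selfc}, the integral of $|\rho_\eta-\rho|$ over the $2d$-neighborhood of $U$ is at most $Ce^{-cd}n$. Since $H$ is H\"older continuous, the gain for $\rho$ is at least $\kappa^{21}n/3$. A profile achieving this gain is supported in $W'=U\cup T^{-1}(W)$. Lemmas~\ref{lower} and~\ref{upper} now give $Z_{W'}\ge e^{\eps n}Z_W$.

Every packing in $W'$ is compatible with $T^{-1}(\eta_0)$, and their union determines $\eta_0$. Therefore $\sum_{\eta_0}(\lambda/V)^{|\eta_0|}Z_{W'}\le Z_\T$. It follows that the bad $\eta_0$ have total probability at most $e^{-\eps n}$.
\end{proof}

\subsection{Reduction to a scalar equation}
Call a profile $\rho$ \emph{relaxed} if $\lambda e^{-\lambda}\le\rho\le\lambda$ and the mean of $(\rho-\lambda e^{-K\rho})^2$ over every cell is at most $8M^2\kappa^{20}$. Fix such a profile and put
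\[
f=\rho/\rho_0-1,\qquad v=\chi f,\qquad R=\log(1+f)+\rho_0Kf=\log(\rho/\lambda)+K\rho .
\]
The mean of $|R|$ over any cube of side at least $\ell$ is $O(\kappa^{10})$. Let $[g]_p^p$ be the largest mean of $|g|^p$ over a cube of side $\ell$. The norm $[\cdot]_p$ is translation invariant, so convolution with a kernel multiplies it by at most the $\ell^1$ norm of the kernel.

Put $\Psi(x)=x\log(1+x)$ and $F(x,y)=\Psi(x)+\Psi(y)+2xy$.

\begin{claim}\label{cl1}
On each compact subset of $(-1,\infty)^2$ we have $F(x,y)\ge c((x+y)^2+x^4+y^4)$.
\end{claim}
\begin{proof}
Near the origin, with $x=a+b$ and $y=a-b$, we have $F=4a^2-3ab^2+\frac23b^4+o(a^2+b^4)$. The leading part is positive definite in $(a,b^2)$. It remains to show $F>0$ away from the origin, which is clear if $xy\ge0$. Otherwise let $x=e^s-1$ and $y=e^{-t}-1$ with $s,t>0$. Then
\[
\frac F{|xy|}=\frac s{1-e^{-t}}+\frac t{e^s-1}-2 .
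\]
This is positive for $s\ge2$. For $s<2$, use $\frac1{1-e^{-t}}\ge\frac1t+\frac12$ and $\frac1{e^s-1}\ge\frac1s-\frac12+\frac s{12}-\frac{s^3}{720}>\frac1s-\frac12+\frac s{16}$. They show that the expression exceeds $\big((s-t)/\sqrt{st}+\sqrt{st}/4\big)^2$.
\end{proof}

\begin{claim}\label{cl2}
Let $\omega:\T\to[0,1]$ and $\omega_*^2(x)=\sum_y(K+\Gamma)(x-y)(\omega(x)-\omega(y))^2$. Then
\[
\sum\big(|\nabla(\omega v)|^2+\omega^2v^4\big)\lesssim\sum\big((\kappa^2\omega^2+\omega_*^2)v^2+\omega^2|R|\big).
\]
\end{claim}
\begin{proof}
Let $g=\omega f$. Symmetrizing the sum over pairs gives
\[
\sum\omega^2fR\ge\sum\omega^2\Psi(f)+\rho_0\langle g,Kg\rangle-C\sum\omega_*^2f^2 .
\]
By \eqref{spec}, $\rho_0\langle g,Kg\rangle\ge\langle g,\Gamma g\rangle-2\kappa^2\langle g,g\rangle-Cd^{-1/2}\langle g,(1+\Gamma)g\rangle$. Next,
\[
a^2\Psi(x)+b^2\Psi(y)+2abxy=b^2F+(a-b)^2\Psi(x)+2b(a-b)(\Psi(x)+xy),
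\]
and $|\Psi(x)+xy|\le C|x|\sqrt F$ by Claim~\ref{cl1}. So the left side is at least $\frac12b^2F-C(a-b)^2x^2$, and hence at least
\[
c\big((ax+by)^2+a^2x^4+b^2y^4\big)-C(a-b)^2x^2 .
\]
Sum this over pairs of sites with weights $\frac12\Gamma$, taking for $a,b$ the values of $\omega$ and for $x,y$ those of $f$. The result is
\[
\sum\omega^2\Psi(f)+\langle g,\Gamma g\rangle\ge c\langle g,(1+\Gamma)g\rangle+c\sum\omega^2f^4-C\sum\omega_*^2f^2 .
\]
Finally, \eqref{gap} gives $\sum|\nabla(\chi g)|^2\lesssim\langle g,(1+\Gamma)g\rangle+\kappa^2\langle g,g\rangle$.
\end{proof}

For a cube $Q$ of side $\ell+2$, take $\omega=(1-d\,\mathrm{dist}(\cdot,Q)/\ell)_+^2$. Then $\omega_*^2\lesssim\ell^{-2}\omega+\ell^{-4}$, and $\omega,\omega_*$ vanish outside a cube of volume $C\ell^d$. The terms $\ell^{-2}\omega v^2$ and $\kappa^2\omega^2v^2$ are absorbed by Young's inequality, and Claim~\ref{cl2} gives
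\begin{equation}\label{apriori}
[\nabla v]_2\lesssim\ell^{-2},\qquad[v]_4\lesssim\ell^{-1}.
\end{equation}

Let $\LL g=g+\rho_0\chi K(\chi g)$ and $Y=\chi v^2$. Write $\mathsf e$ for any function with $[\mathsf e]_1\lesssim\ell^{-4}$. We claim that
\begin{align}
\LL v&=\tfrac12Y-\tfrac13v^3+\mathsf e,\label{I1}\\
(1+\rho_0)Y&=\rho_0(1-K)Y+v^3+\mathsf e,\label{I2}\\
(1+\rho_0)f&=\rho_0(1-K)f+R+O(v^2).\label{I3}
\end{align}
The first and third come from expanding the logarithm in $R$. For the second, multiply \eqref{I1} by $\chi v$ to get $Y+\rho_0vK(\chi v)=\frac12v^3+\mathsf e$. The identity $2v(x)v(y)=v(x)^2+v(y)^2-(v(x)-v(y))^2$ gives $2vK(\chi v)=-\beta_dY+KY+\mathsf e$. Since $\kappa^2Y=\mathsf e$, this proves \eqref{I2}.

Put $\tD=\kappa^{-2}(1+\kappa^2)D_d\Delta$. By the symmetries of $B$, the operator $\LL+\kappa^2(1+\tD)$ annihilates polynomials of degree two. Expanding along lattice paths, it is a combination of third differences, shifted by at most $d$, with total weight $O^*(1)$. Likewise $1-K$ is such a combination of second differences.

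\begin{lemma}[Allen--Cahn equation]\label{AC}
Let $b=\frac13-\frac1{2(1+\rho_0)}\in[\frac1{12},\frac13]$. There is $u:\T\to[-C,C]$ with
\[
[v/\kappa-u]_3\lesssim\theta,\qquad|\tD u+u-bu^3|\lesssim\theta,\qquad|\nabla^ku|\lesssim\kappa^k\theta^{1-k}\quad(k=1,2,3).
\]
\end{lemma}
\begin{proof}
Let $P$ be the threefold average over a cube of side $s=\lceil\ell^{3/4}\rceil$. For $k\le3$, the $k$th differences of its kernel have $\ell^1$ norm $O(s^{-k})$. By \eqref{apriori}, $[v-Pv]_2\lesssim s\ell^{-2}$ and $[Pv^3-(Pv)^3]_1\lesssim s\ell^{-4}$. Apply $P$ to \eqref{I1} and \eqref{I2}. The remaining errors have norms $O^*(s^{-3}\ell^{-1})$ and $O^*(s^{-2}\ell^{-2})$. Since $\ell^{-13/4}\le\theta^{21}\kappa^3$, the function $a=Pv/\kappa$ satisfies
\[
[\tD a+a-ba^3]_1\lesssim\theta^{21},\qquad[a-v/\kappa]_2\lesssim\theta^{21},\qquad[a]_4\lesssim\theta^{-1}.
\]
Let $\bar a$ be $a$ truncated to $[-5,5]$, and let $g=|a-\bar a|$. For $|a|>5$ we have $b|a|^3-|a|\ge g$. As $g$ is a convex function of $a$, this gives $(1-\tD)g\le|\tD a+a-ba^3|$. The operator $\mathcal R=(1-\tD)^{-1}$ is a probability kernel, so $[g]_1\lesssim\theta^{21}$. By H\"older's inequality, $[g]_3^3\le[g]_1^{1/3}[g]_4^{8/3}\lesssim\theta^4$. In the same way $[a-v/\kappa]_3^3\lesssim\theta^4$.

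Put $a_0=\mathcal R(2\bar a-b\bar a^3)$. This function is bounded, and $[a-a_0]_1\lesssim\theta^4$ by the equation for $a$. Hence $[\bar a-a_0]_1\lesssim\theta^4$ and $[v/\kappa-a_0]_3\lesssim\theta$. Write $\mathcal R=\int_0^\infty e^{-t}e^{t\tD}dt$. A first difference of the heat kernel $e^{t\tD}$ has $\ell^1$ norm at most $C\kappa/\sqrt t$, so $|\nabla a_0|\lesssim\kappa$. In particular $a_0$ varies by $O^*(\theta)$ over distance $2\ell$.

Let $\mathcal A$ be the average over a cube of side $\ell$, and put $u=\mathcal A^2a_0$. The derivative bounds follow, and $|u-a_0|\lesssim\theta$. Finally, $(1-\tD)u=\mathcal A^2(2\bar a-b\bar a^3)=2u-bu^3+O^*(\theta)$ pointwise.
\end{proof}

\subsection{Removing walls}
A \emph{wall edge} is a nearest-neighbor edge between $\{u>0\}$ and $\{u\le0\}$. Let $\tau>0$ be a small constant, fixed at the end of the next proof.

\begin{lemma}[Walls can be removed at a profit]\label{wall}
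Let $X$ be a nonempty subset of $\{|u|\le2\tau\}$, at distance more than $\kappa^{-2}$ from the rest of that set. Suppose that the edge boundary of $S_0\subset\T$ consists exactly of the wall edges in $X$. Let $U$ be the union of the cells meeting $X$. Then $(U,S_0\setminus U)$ is a move, and its gain for $\rho$ is at least $\kappa^5|U|/V$.
\end{lemma}
\begin{proof}
All sites within distance $3L$ of the boundary of $S_0$ have $|u|\lesssim\kappa$, and so lie in $X$. Hence $(U,S_0\setminus U)$ is a move. The sums below run over subsets of $X_1=X\cap\{|u|\le3\tau/2\}$. Its $\ell$-neighborhood lies in $X$, so $\sum_{X_1}|g|\le|X|[g]_1$ for every $g$. We use this without comment. Up to an additive constant, $\F=\rho_0\mathcal E/V$, where
\[
\mathcal E(f)=\sum\Phi(f)+\frac{\rho_0}2\langle f,Kf\rangle,\qquad\Phi(x)=(1+x)\log(1+x)-x .
\]

\smallskip\noindent\emph{Step 1: the set $X_0=X\cap\{|u|\le\tau/4\}$ satisfies $|U|\lesssim|X_0|$.}
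Let $y=(4\tau-|u|)_+$, with this function of $u$ smoothed on $[-\tau/8,\tau/8]$. Where $\tau/4<|u|<4\tau$, convexity and Lemma~\ref{AC} give $\tD y\ge|u|/2\ge y/32$. Where $|u|\ge4\tau$, we have $\tD y\ge0=y$. Elsewhere $|\tD y|\lesssim1$. Thus
\[
y\le d^C(1-32\tD)^{-1}1_{\{|u|\le\tau/4\}} .
\]
This probability kernel has mean displacement $O^*(1/\kappa)$, so its mass beyond distance $\kappa^{-2}/2$ is $O^*(\kappa)$. On $U$ we have $y\ge\tau$. Summing over $U$ proves the bound.

\smallskip\noindent\emph{Step 2: cutting along the walls.}
Put $h=\theta^{1/2}$. Let $\Upsilon$ be the odd continuous function that is the identity on $[0,7h]$, linear on $[7h,\tau]$, and zero beyond. Since $|\Delta u|\lesssim\kappa^2$,
\[
\sum\nabla(1_X\Upsilon(u))\cdot\nabla u=-\sum_X\Upsilon(u)\Delta u=O^*(h\kappa^2|X|).
\]
The slope of $\Upsilon$ is at least $-7h/(\tau-7h)$, and $|\nabla u|\lesssim\kappa$. Therefore the edges inside $X\cap\{|u|\le7h\}$ satisfy
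\begin{equation}\label{flux}
\sum(\nabla u)^2\lesssim h\kappa^2|X| .
\end{equation}
Let $\vartheta$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\omega=1_X\vartheta(u/h)$ and $\bar\omega=1_X\vartheta(u/(3h))$. For either function, $\omega_*^2+|\nabla\omega|^2$ is $O^*(\kappa^2/h^2)$ pointwise, and by \eqref{flux} its sum is $O^*(\kappa^2|X|/h)$. On the supports, $v^2\le C\kappa^2(h^2+(v/\kappa-u)^2)$. Hence for either function
\[
\sum(\kappa^2\omega^2+\omega_*^2+|\nabla\omega|^2)v^2\lesssim h\kappa^4|X| .
\]
By Claim~\ref{cl2}, the same bound holds for $\sum|\nabla(\omega v)|^2$. Applying the claim to $\bar\omega$, it also holds for the sum of $|\nabla v|^2+v^4$ over the $d$-neighborhood of the support of $\omega$.

Let $f_1=(1-\omega)f$. Taylor expansion of $\Phi$ gives
\[
\mathcal E(f_1)-\mathcal E(f)=-\sum\omega fR+\tfrac12\langle\omega v,\LL(\omega v)\rangle-\sum\chi\big(\tfrac12\omega^2-\tfrac16\omega^3\big)v^3+O\Big(\sum\omega^2v^4\Big).
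\]
The quadratic term is at most $d^C\sum|\nabla(\omega v)|^2$. For the cubic term, use $|\sum\chi g|\le\sum|\nabla g|$ and Cauchy--Schwarz. The preceding bounds then yield
\begin{equation}\label{cut}
\mathcal E(f_1)\le\mathcal E(f)+O^*(h\kappa^4|X|).
\end{equation}

\smallskip\noindent\emph{Step 3: shifting.}
Put $f_2(x)=f_1(x+1_{S_0}(x)e_1)$ and $v_2=\chi f_2$. Since $f_1$ vanishes within distance $2d$ of the boundary of $S_0$, we have $\mathcal E(f_2)=\mathcal E(f_1)$ exactly. Let $\varsigma=(1-2\cdot1_{S_0})\,\mathrm{sign}(u)$, with $\mathrm{sign}(0)=-1$. This sign is constant along the edges of $X$. The shift reverses $\chi$, so with $u_2=(1-\omega)|u|$,
\begin{equation}\label{v2}
\sum_{X_1}|v_2/\kappa-\varsigma u_2|^3\lesssim\theta^3|X| .
\end{equation}

\smallskip\noindent\emph{Step 4: filling in.}
Let $\Xi$ be smooth and convex on $[0,\infty)$, equal to $\tau/2$ on $[0,\tau/4]$ and to the identity on $[\tau,\infty)$. Put
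\[
\phi=1_X(\Xi(u_2)-u_2),\qquad\psi=\kappa\varsigma\phi,\qquad f_3=f_2+\chi\psi .
\]
Then $0\le\phi\le\tau/2$, the support of $\phi$ lies in $\{|u|\le\tau\}$, and $\phi\ge\tau/4$ on $X_0$. On $X$, $\phi$ is a smooth function of $u$ whose $k$th derivative is $O(h^{1-k})$ for $k\ge1$. Hence $|\tD\phi|\lesssim1/h$, and $|\nabla^k\phi|\lesssim\kappa^k\theta^{1-k}$ for $k=1,2,3$.

The quadratic part of $\mathcal E(f_3)-\mathcal E(f_2)$ is $\langle v_2+\psi/2,\LL\psi\rangle$. By the expansion of $\LL$ and \eqref{v2}, it equals
\[
-\kappa^4\sum(u_2+\phi/2)(1+\tD)\phi+O^*(h\kappa^4|X|).
\]
After summation by parts, the term containing $\tD$ is a positive multiple of the sum of $(\nabla\Xi(u_2))^2-(\nabla u_2)^2$ over the edges of $X$. This is nonpositive because $\Xi$ is $1$-Lipschitz. Also $u_2+\phi/2\ge\tau/4$ on $X$. So the quadratic part is at most $-\frac\tau4\kappa^4\sum\phi+O^*(h\kappa^4|X|)$.

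The rest of $\mathcal E(f_3)-\mathcal E(f_2)$ is
\[
-\tfrac12\sum\chi v_2^2\psi-\tfrac12\sum f_2\psi^2-\tfrac16\sum\chi\psi^3+O\Big(\sum|\psi|(|v_2|^3+|\psi|^3)\Big).
\]
We show that each of these four terms is at most $C\tau^3\kappa^4\sum\phi+O^*(\theta\kappa^4|X|)$ in absolute value, with $C$ independent of $\tau$. For the last term this follows from \eqref{v2}. The third is $O^*(\kappa^5\theta^{-1}|X|)$, by two summations by parts.

Undoing the shift, the first sum is $\sum Y\zeta$. Here $\zeta=(1-\omega)^2\psi$ off $S_0$, and $\zeta=-(1-\omega)^2\psi(\cdot-e_1)$ on $S_0$. Since $1-\omega$ vanishes near the boundary of $S_0$, we have $|\nabla^2\zeta|\lesssim\kappa^3\theta^{-2}$. Thus \eqref{I2} and \eqref{apriori} give
\[
\Big|\sum Y\zeta\Big|\le\sum|\zeta||v|^3+O^*(\kappa^5\theta^{-4}|X|).
\]
Now use $|v|^3\le4\kappa^3(|u|^3+|v/\kappa-u|^3)$. Likewise the second sum is $\sum f\zeta'$, where $\zeta'$ is $1-\omega$ times the shifted $\psi^2$, and $|\nabla^2\zeta'|\lesssim\kappa^4\theta^{-2}$. By \eqref{I3} it is at most $C\sum\zeta'v^2+O^*(\kappa^5\theta^{-3}|X|)$ in absolute value, which again has the required form.

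Fix $\tau$ so small that the terms $C\tau^3$ add up to at most $\tau/8$. Then \eqref{cut} and Step 1 give
\[
\mathcal E(f)-\mathcal E(f_3)\ge\kappa^4\Big(\frac{\tau^2}{32}|X_0|-d^Ch|U|\Big)\ge\kappa^5|U| .
\]
The function $\rho_0(1+f_3)$ is a profile, and it equals $\rho\circ T$ off $U$.
\end{proof}

\subsection{Long-range order}
Given a packing $\eta$, choose a union of cells $U^\circ$ and a profile $\rho$ that minimize
\[
\F(\rho)+\kappa^{20}|U^\circ|/V,
\]
subject to $\lambda e^{-\lambda}\le\rho\le\lambda$ and $\rho=\rho_\eta$ off $U^\circ$. By \eqref{relax}, applied to one cell at a time, $\rho$ is relaxed. Let $u$ be given by Lemma~\ref{AC}.

\emph{Mark} the cells of $U^\circ$ and the cells meeting $\{|u|\le2\tau\}$. Link two marked cells if they are within distance $\kappa^{-2}$, and call the connected components \emph{clusters}. A cluster of $j$ cells has diameter at most $2j\kappa^{-2}$. Fix two sites $x,y$, and call such a cluster \emph{relevant} if it comes within distance $10j\kappa^{-2}$ of $\{x,y\}$.

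An irrelevant cluster lies in the interior of a box of side less than $N/2$ that avoids $x$ and $y$. Every unit square contains an even number of its wall edges, so these edges form the boundary of a subset of that box. Let $S_0$ be the symmetric difference of $\{u>0\}$ with all these subsets. Its boundary consists exactly of the wall edges of the relevant clusters, and it agrees with $\{u>0\}$ at $x$ and $y$.

Let $O_x$ be the mean of $\chi\rho_\eta$ over $x+[0,\ell)^d$. Suppose first that no cluster is relevant. Then $S_0$ is empty or all of $\T$, so $u(x)$ and $u(y)$ have the same sign. Both exceed $2\tau$ in absolute value. Near $x$ we have $\rho=\rho_\eta$, so $O_x=\rho_0\kappa(u(x)+O^*(\theta))$, and likewise for $y$. Hence $O_xO_y\ge\tau^2\kappa^2$.

Suppose now that the union $U'$ of the relevant clusters is nonempty. Replace $\rho_\eta$ by $\rho$ on $U'$. Different clusters do not interact, so by minimality this lowers $\F$ by at least $\kappa^{20}|U'\cap U^\circ|/V$. Then apply the move of Lemma~\ref{wall} with $X=U'\cap\{|u|\le2\tau\}$; if $X$ is empty, omit this step and take $S_0=\emptyset$. Its gain is the same as for $\rho$, because it depends only on nearby values. In total $\F$ falls by at least $\kappa^{20}|U'|/V$. With $U=U'\cup(U'-Le_1)$, we conclude that the move $(U,S_0\setminus U)$ has gain at least $\kappa^{21}|U|/V$ for $\rho_\eta$.

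We count the possible moves when $U'$ has $k$ cells. A relevant cluster of $j$ cells has at most $\kappa^{-4dj}$ choices for a root cell, and at most $\kappa^{-6dj}$ shapes given the root. The complement of $U$ has at most $4dk$ components, and $S_0\setminus U$ is a union of them. So there are at most $e^{Cd^2k}$ moves. Since $\eps L^d/V\ge d^d$, Lemma~\ref{rare} bounds the probability that a relevant cluster exists by
\[
\sum_{k\ge1}2e^{(Cd^2-d^d)k}\le e^{-d^2}.
\]
As $|O_x|\le\lambda$, we have proved that, for all $x,y$ and all large $N$,
\begin{equation}\label{lro}
\E_\T[O_xO_y]\ge\tau^2\kappa^2/2 .
\end{equation}

Let $\nu$ be a subsequential limit of $\PP_\T$. It is a translation-invariant Gibbs measure. Decompose it into components $\mu$ that are ergodic under even translations. Almost all of them are Gibbs measures~\cite[Chapter~14]{Geo}. By \eqref{lro} and the mean ergodic theorem, $(\mu O_0)^2$ has mean at least $\tau^2\kappa^2/2$.

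It remains to compare $\mu O_0=\frac12(\mu\rho_\eta(0)-\mu\rho_\eta(e_1))$ with the imbalance. Lemma~\ref{upper} with $W=\T$ shows that $\int|K(\lambda I_\eta-\rho_\eta)|\le Ce^{-cd}n$ outside an event of probability $e^{-\eps n}$. Hence $\nu|K(\lambda I_\eta-\rho_\eta)(0)|\le Ce^{-cd}$. Use again $V\mu(x\in\eta)=\lambda\mu I_\eta(x)$ and $K\chi=-\beta_d\chi$. They show that the imbalance of $\mu$ differs from $\mu O_0$ by at most $Ce^{-cd}$ in mean. This is much smaller than $\kappa^2$, so some component has nonzero imbalance.\qed

\section{Clustering and spectrum of the exclusion graph}\label{sec:kernel}

\begin{proof}[Proof of Proposition~\ref{kernel}]
In this section $w$ is defined by \eqref{beta} with $m/d$ in place of $A$. Let $\xi\in\Z^d$ have independent coordinates with $\PP(\xi_1=k)\propto w^{k^2}$, and let $\gamma$ be its law. Poisson summation gives $\hat\gamma>0$. Also $V\le w^{-m}(\sum_kw^{k^2})^d\le e^{Cd}$. Put
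\[
J(q)=\E\big[e^{iq\cdot\xi}w^{m-|\xi|^2};\,|\xi|^2<m\big],\qquad\text{so that}\quad\hat K(q)=J(q)/J(0).
\]
Let $G(s)=we^{is}/(1-we^{is})$ and $\varphi(t,s)=\E e^{it\xi_1+is(\xi_1^2-m/d)}$. We use Fourier inversion in the variable $m-|\xi|^2$, together with $(-1)^{|\xi|^2}=\chi(\xi)$. This gives
\[
2\pi J(q)=J_0(q)+(-1)^mJ_\pi(q+\bpi),\qquad J_a(q)=\int_{-\pi/2}^{\pi/2}G(s+a)\prod_j\varphi(q_j,s)\,ds .
\]
Modulo $2\pi$, $|\varphi|$ equals $1$ only at $(0,0)$ and $(\pi,\pi)$, and $(\xi_1,\xi_1^2)$ has nondegenerate covariance. So $|\varphi(t,s)|\le e^{-c(t^2+s^2)}$ for $|t|\le\pi$ and $|s|\le\pi/2$. In particular $\hat\gamma(q)\le e^{-c|q|^2}$. By the symmetry of $\xi_1$,
\[
\varphi(t,s)-\varphi(t,0)\varphi(0,s)=\mathrm{Cov}\big(\cos t\xi_1,e^{is(\xi_1^2-m/d)}\big)=O(t^2|s|).
\]
Telescoping the product and integrating, we get
\[
J_a(q)=\hat\gamma(q)J_a(0)+O\big(d^{-1}|q|^2e^{-c|q|^2}\big).
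\]
Laplace's method gives $J_a(0)\sim G(a)\sqrt{2\pi/(d\,\mathrm{Var}\,\xi_1^2)}$, and $G(\pi)/G(0)\to-\beta$. Evaluating at $q=0$ and $q=\bpi$ identifies the coefficients up to $O(e^{-cd})$. Thus $(-1)^m\beta_d\to\beta$ and
\begin{equation}\label{Khat}
\hat K(q)=\hat\gamma(q)-\beta_d\hat\gamma(q+\bpi)+O\big(d^{-1/2}\min(1,|q+\bpi|^2)+e^{-cd}\big).
\end{equation}
For odd $m$ this gives $\hat K\ge-o(1)$.

For even $m$, let $\Gamma$ be $\gamma$ conditioned on the odd sites of $[-d,d]^d$. Then $\hat\Gamma(q)=\hat\gamma(q)-\hat\gamma(q+\bpi)+O(e^{-cd})$. This gives \eqref{gap}, and then \eqref{Khat} gives \eqref{spec}. Next, $\hat K(\bpi+te_1)=-\beta_d(1-D_dt^2)+O(m^2t^4)$. Comparing this with \eqref{Khat} at $t=d^{-2}$ shows that $D_d\to A/2$.

Finally, $J(0)\ge cd^{-1/2}$ implies $K\le C\sqrt d\,\gamma$. Let $\xi'$ be an independent copy of $\xi$. For $s>0$,
\[
VK^3(x)\le Cd\,\PP(|\xi+\xi'-x|^2<m)\le Cd\,e^{sm}\prod_j\E e^{-s(\xi_j+\xi_j'-x_j)^2}.
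\]
Each factor is a positive definite function of $x_j$. It is therefore largest at $x_j=0$, where it equals $1-2sm/d+O(s^2)$. A small fixed $s$ gives $\delta\le e^{-cd}$. The bound $\delta\ge1/V$ is immediate.
\end{proof}

\section{Discussion}\label{sec:disc}

Our results mark a limit of the principle, put forward in~\cite{DLM}, that degree and clustering suffice to describe a spatial blocking system. For irreversible adsorption the principle works here. Taking $\rho$ constant in the proof of Lemma~\ref{lower} shows that, after $c$ attempts per exclusion volume, the accepted fraction tends to the Erd\H os--R\'enyi value $\log(1+c)/c$. Once spheres can leave, the principle fails. The graphs for $m$ and $m+1$ have degrees within a constant factor and exponentially small clustering, yet their limiting pressures differ above $\lambda_c$. The correction that the mean-field model needs is the bottom of the spectrum of the exclusion graph.

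Three questions remain open. First, we prove non-uniqueness only in a window just above $\lambda_c(d)$, although Theorem~\ref{th1} suggests that it persists at every fixed larger activity. Second, below $\lambda_c$ we prove that the imbalance vanishes in the limit, but not that the Gibbs measure is unique. Third, we do not settle the continuum problem. The grid can be arbitrarily fine, but the critical density $1/\beta\sim4A$ diverges as it is refined, so a transition in $\mathbb R^d$ must have a different mechanism.

\begin{thebibliography}{99}\small
\bibitem{AW} B.~J. Alder and T.~E. Wainwright. Phase transition for a hard sphere system. \emph{J. Chem. Phys.} 27, 1957.
\bibitem{BMP} L. Bowen, M. Michelen and W. Perkins. A phase transition for the hard sphere model on the hyperbolic plane. arXiv:2607.23873, 2026.
\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299, 2016.
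\bibitem{CP} A. Coja-Oghlan and W. Perkins. Spin systems on Bethe lattices. arXiv:1808.03440, 2018.
\bibitem{DLM} S. Dhara, J.~S.~H. van Leeuwaarden and D. Mukherjee. Corrected mean-field model for random sequential adsorption on random geometric graphs. arXiv:1611.05019, 2016.
\bibitem{D} R.~L. Dobrushin. The problem of uniqueness of a Gibbsian random field and the problem of phase transitions. \emph{Funct. Anal. Appl.} 2, 1968.
\bibitem{FP} H.~L. Frisch and J.~K. Percus. High dimensionality as an organizing device for classical fluids. \emph{Phys. Rev. E} 60, 1999.
\bibitem{GK} D. Galvin and J. Kahn. On phase transition in the hard-core model on $\Z^d$. \emph{Combin. Probab. Comput.} 13, 2004.
\bibitem{Geo} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, 2nd edition, 2011.
\bibitem{G} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller. Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009, 2026.
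\bibitem{HP} D. Hadas and R. Peled. On the critical fugacity of the hard-core model on regular bipartite graphs. arXiv:2603.27144, 2026.
\bibitem{HJ} Q. He and I. Jauslin. High-fugacity expansion and crystallization in non-sliding hard-core lattice particle models without a tiling constraint. arXiv:2402.02615, 2024.
\bibitem{JL} I. Jauslin and J.~L. Lebowitz. High-fugacity expansion, Lee--Yang zeros and order-disorder transitions in hard-core lattice systems. arXiv:1708.01912, 2017.
\bibitem{LMP} J.~L. Lebowitz, A. Mazel and E. Presutti. Liquid-vapor phase transitions for systems with finite-range interactions. \emph{J. Stat. Phys.} 94, 1999.
\bibitem{MSS2} A. Mazel, I. Stuhl and Y. Suhov. The hard-core model on planar lattices: the disk-packing problem and high-density phases. arXiv:2011.14156, 2020.
\bibitem{MSS3} A. Mazel, I. Stuhl and Y. Suhov. Kepler's conjecture and phase transitions in the high-density hard-core model on $\Z^3$. arXiv:2112.14250, 2021.
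\bibitem{PZ} G. Parisi and F. Zamponi. Mean-field theory of hard sphere glasses and jamming. \emph{Rev. Mod. Phys.} 82, 2010.
\bibitem{PS} R. Peled and W. Samotij. Odd cutsets and the hard-core model on $\Z^d$. arXiv:1106.3594, 2011.
\bibitem{V} A. Venkatesh. A note on sphere packings in high dimension. \emph{Int. Math. Res. Not.}, 2013.
\bibitem{W} D. Weitz. Counting independent sets up to the tree threshold. \emph{Proc. STOC}, 2006.
\bibitem{New} The critical activity of the lattice hard-core model. Preprint, arXiv:2612.37337, 2026.
\end{thebibliography}
\end{document}
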